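\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Quasirandom Graphs and Monochromatic Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shapira and Tyomkyn proved that a graph can contain every clique as often as the random graph does and still fail to be quasirandom. We determine what happens when independent sets are counted as well. At every edge density, all cliques, all trees, and the independent sets of finitely many sizes are together still not forcing. This is best possible: the cliques and independent sets of any infinite set of sizes are forcing.
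\end{abstract}

\section{Monochromatic cliques and the random coloring.}

Color the edges of a large complete graph red and blue by tossing a fair coin. About a $2^{1-\binom k2}$ fraction of the $k$-cliques will be monochromatic. Goodman~\cite{Go} showed that for $k=3$ no coloring does asymptotically better, and Erd\H{o}s~\cite{Er} conjectured the same for all $k$. Thomason~\cite{Th} refuted this for every $k\geq 4$, using colorings built from quadratic forms over $\mathbb F_2$. His idea has since been turned into a way of perturbing a random graph so that the effect of cliques outweighs that of other subgraphs; see Cs\'oka, Hubai, and Lov\'asz~\cite{CHL} and Jain, Michelen, and Wei~\cite{JMW}.

A result of Erd\H{o}s and Szemer\'edi~\cite{ES} points the other way. If one color is rare, then the coloring contains a monochromatic clique much larger than those of the random coloring. So a coloring can have unexpectedly few monochromatic cliques, but a very unbalanced region produces large ones.

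These two phenomena lie behind the two halves of this article, which concerns how much the numbers of red and blue cliques reveal about a coloring.

\section{Forcing with cliques and independent sets.}

Fix $0<p<1$ and put $q=1-p$. A sequence of graphs, whose order $n$ tends to infinity, is \emph{$p$-quasirandom} if it has $(1+o(1))p^{e(H)}n^{v(H)}$ labeled copies of every fixed graph $H$. Chung, Graham, and Wilson~\cite{CGW} proved that it is enough to check this for the edge and the $4$-cycle, and they asked which other families have this property. We allow a family to contain independent sets too, and write $\overline K_j$ for the independent set of size $j$.

\begin{definition}
The \emph{correct count} of a graph $H$ is $(1+o(1))p^{e(H)}n^{v(H)}$ labeled copies. The correct count of $\overline K_j$ is $(1+o(1))q^{\binom j2}n^j$ labeled independent $j$-sets. A family is \emph{$p$-forcing} if every graph sequence with the correct count of each of its members is $p$-quasirandom.
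\end{definition}

We work with graph limits~\cite{Lo}. A \emph{graphon} is a symmetric measurable function $W\colon\Omega^2\to[0,1]$ on a standard probability space, which may always be taken to be $[0,1]$. For any bounded symmetric $U$ let $t(H,U)=\int\prod_{ab\in E(H)}U(x_a,x_b)$, and put
$$
r_n(W)=t(K_n,W)\,p^{-\binom n2},\qquad \bar r_n(W)=t(K_n,1-W)\,q^{-\binom n2},
$$
so that $r_0=r_1=1$. Every graph sequence has a subsequence converging to a graphon, and every graphon is such a limit. Hence a family is $p$-forcing exactly when $W=p$ (almost everywhere) is the only graphon with the correct densities. We call $W$ \emph{regular} if $\int W(x,y)\,dy=p$ for almost all $x$. A regular graphon has the correct density of every tree.

Answering a question of Horn, Shapira and Tyomkyn~\cite{ST} proved that the family of all cliques is not $p$-forcing for any $p$. Their construction is the following.

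\begin{example}[\cite{ST}]\label{ex:ST}
The function $\sum_j p^{\binom j2}z^j/j!$ factors as $\prod_{i\geq1}(1+b_iz)$ with all $b_i>0$. The complete multipartite graphon with parts of measure $b_1,b_2,\dots$ has $r_n=1$ for all $n$.
\end{example}

This graphon is easily told apart from the random graph.

\begin{example}
If $W$ has edge density $p$ and degree function $d$, then Goodman's identity reads
$$t(K_3,W)+t(K_3,1-W)=p^3+q^3+3\int(d-p)^2.$$
The degrees in Example~\ref{ex:ST} are the numbers $1-b_i$, which are not all equal. So that graphon has too many independent triples, and too many paths with two edges.
\end{example}

It is therefore natural to ask how much must be added to the cliques before they become forcing. Some richer statistics are known to suffice. These include the whole distribution of the number of edges in a random sample (Cs\'oka; see~\cite{CKP}) and clique densities rooted at an edge (Li and Liu~\cite{LL}). Conlon, Fox, and Wigderson~\cite{CFW} related quasirandomness to monochromatic books. Our first result strengthens the theorem of~\cite{ST}.

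\begin{theorem}\label{thm:not}
For every $0<p<1$ and every $m$ there is a nonconstant regular graphon $W$ with
$$r_n(W)=1\ \text{ for all } n,\qquad \bar r_n(W)=1\ \text{ for all } n\leq m.$$
Thus the family consisting of all cliques, all trees, and $\overline K_2,\dots,\overline K_m$ is not $p$-forcing.
\end{theorem}

The proof does not use the function in Example~\ref{ex:ST}. Our second result shows that finitely many independent sets cannot be replaced by infinitely many.

\begin{theorem}\label{thm:yes}
Let $0<p<1$, and let $W$ be a graphon that is not almost everywhere equal to $p$. Then there is $\delta>0$ such that $\max\{r_k(W),\bar r_k(W)\}\geq e^{\delta k^2}$ for all sufficiently large $k$.
\end{theorem}

Taking $p=1/2$, we see that although the conjecture of Erd\H{o}s fails for each $k\geq4$, no single graphon refutes it for infinitely many $k$. Together the two theorems give a dichotomy, in which the result of~\cite{ST} is the case $S=\emptyset$.

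\begin{corollary}\label{cor}
For every $0<p<1$ and every $S\subseteq\{2,3,\dots\}$ the following are equivalent.
\begin{enumerate}[(a)]
\item The family $\{K_2,K_3,\dots\}\cup\{\overline K_j:j\in S\}$ is $p$-forcing.
\item The family $\{K_j,\overline K_j:j\in S\}$ is $p$-forcing.
\item The set $S$ is infinite.
\end{enumerate}
\end{corollary}

In particular, the cliques and independent sets form a forcing family that has no finite forcing subfamily.

\section{Proofs of the main results.}

\subsection{Finitely many cliques.}

For a graphon $W$ write $U=W-p$, and define
$$
c_j(W)=\sum_H p^{-e(H)}t(H,U),\qquad \bar c_j(W)=\sum_H(-q)^{-e(H)}t(H,U),
$$
where $H$ runs over the connected graphs on $\{1,\dots,j\}$. Expanding $\prod(1+U/p)$ and splitting graphs into components gives
$$\sum_{n\geq0} r_n\frac{z^n}{n!}=\exp\Big(z+\sum_{j\geq2}c_j\frac{z^j}{j!}\Big)$$
as formal power series. Thus $r_n=1$ for all $n\leq M$ if and only if $c_2=\dots=c_M=0$, and likewise for $\bar r$ and $\bar c$. If $W$ is regular, then $t(H,U)=0$ whenever $H$ has a vertex of degree one. In that case $c_2=\bar c_2=0$ and $\bar c_3=-(p/q)^3c_3$.

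The \emph{join} of $W_1$ and $W_2$ with weights $a_1,a_2>0$ places the two graphons on disjoint sets with measures in the ratio $a_1:a_2$, and takes the value $p$ between these sets. A join $W$ of regular graphons is regular. Since the graphs $H$ above are connected,
\begin{equation}\label{eq:join}
(a_1+a_2)^jc_j(W)=a_1^jc_j(W_1)+a_2^jc_j(W_2)\qquad(j\geq2),
\end{equation}
and the same holds for $\bar c_j$. We exploit this through the following lemma.

\begin{lemma}\label{lem:dilate}
Let $V=\bigoplus_jV_j$ be a finite-dimensional real vector space graded by positive integers, and for $a>0$ let $\Delta_a$ multiply each $V_j$ by $a^j$. Let $\Sigma\subseteq V$ be nonempty and closed under addition and under all $\Delta_a$. Suppose that for each $j$, every nonzero linear functional on $V_j$ is negative on the $j$th component of some element of $\Sigma$. Then $\Sigma=V$.
\end{lemma}

\begin{proof}
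Let $\Sigma_j$ be the set of $j$th components of those elements of $\Sigma$ whose earlier components vanish. It is a convex cone, and it suffices to prove by induction that $\Sigma_j=V_j$.

Take $x\in\Sigma$ whose first nonzero component is $x_i$, with $i<j$. Choose $y\in\Sigma$ whose first nonzero component is $y_i=-x_i$. Adding $N$ copies of $\Delta_{N^{-1/i}}y$ to $x$ kills $x_i$ and changes the later components by $O(N^{-1/i})$. Repeating this, we find that the $j$th component of any element of $\Sigma$ lies in the closure of $\Sigma_j$. So the convex cone $\Sigma_j$ lies in no closed half-space through the origin, and hence equals $V_j$.
\end{proof}

Call $W$ \emph{capped} if it is regular, $\sup W<1$, and $r_n(W)=0$ for all large $n$. Joins of capped graphons are capped. Moreover, every regular $W$ with $\sup W<1$ is an $L^1$-limit of capped graphons. Indeed, give each point an independent uniform label from $\{1,\dots,N\}$, and multiply $W$ by $0$ if two labels agree and by $N/(N-1)$ otherwise.

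The next proof adapts the quadratic forms of~\cite{Th}; for related constructions see~\cite{CHL,JMW}.

\begin{lemma}\label{lem:signs}
If $j\geq4$ and $(\alpha,\alpha')\neq(0,0)$, then $\alpha c_j(P)+\alpha'\bar c_j(P)<0$ for some capped $P$.
\end{lemma}

\begin{proof}
Suppose not, and put $w(e)=\alpha p^{-e}+\alpha'(-q)^{-e}$. By approximation,
$$\Phi(U):=\sum_Hw(e(H))\,t(H,U)\geq0$$
whenever $p+U$ is a regular graphon with supremum less than $1$. Let $H_0$ be one of the following graphs on $\{1,\dots,j\}$: either $K_j$, in which case we put $i=j$ and $d_0=0$; or a clique on $\{1,\dots,i\}$, where $i=j-1$, with the vertex $j$ attached by $d_0$ edges, where $2\leq d_0<j/2$. We claim that $w(e(H_0))=0$.

Let $d$ be large, $\gamma=2^{-2d/j}$, $\delta=\min\{p,q\}/2$, and $\sigma=\pm1$. A point $x$ consists of a uniform \emph{type} $a\in\{1,\dots,j\}$, uniform vectors $x',x''\in\mathbb F_2^d$, and signs $\chi_x(b)$, indexed by the neighbors $b$ of $a$ in $H_0$, which are uniform subject to having product $1$. For points $x,y$ of types $a,b$ put $U(x,y)=0$ if $ab\notin E(H_0)$, and otherwise $U(x,y)=\delta\chi_x(b)\chi_y(a)F(x,y)$. Here $F=\gamma$ if $a>i$ or $b>i$. If $a,b\leq i$, then
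$$F(x,y)=(-1)^{x'\cdot y''+x''\cdot y'+[b\equiv a+1]\,x'\cdot x''+[a\equiv b+1]\,y'\cdot y''},$$
where the brackets are indicators and the congruences are modulo $i$. Finally, multiply $U$ by $\sigma$ on pairs of types $\{1,2\}$. Each sign $\chi_y(a)$ has mean zero, so $p+U$ is regular.

Split $t(H,U)$ according to the type map $\phi$, which must be a homomorphism from $H$ to $H_0$. Averaging over the signs gives zero unless, at each vertex of $H$, the numbers of neighbors of the admissible types all have the same parity. In particular $H$ has minimum degree at least $2$, so $e(H)\geq j$.

Let $H'$ consist of the edges of $H$ with both types at most $i$. Averaging over the vectors gives
$$\mathbb E(-1)^{\sum_{u,v}B_{uv}x_u'\cdot x_v''}=2^{-d\operatorname{rank}B}.$$
Here $B$ is the symmetric matrix over $\mathbb F_2$ that agrees off the diagonal with the adjacency matrix of $H'$, and $B_{vv}$ counts the $H'$-neighbors of $v$ of type $\phi(v)+1 \pmod i$. If $H'$ has no edges, or if $B$ has rank at least $2$, the term is $O(\gamma^j)=O(2^{-2d})$.

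Otherwise $B=zz^{T}$, so $H'$ is a clique on the support $Z$ of $z$, and every vertex of $Z$ has a neighbor in $Z$ of the next type. Hence $Z$ contains each of the types $1,\dots,i$ exactly once. If $i=j-1$, the remaining vertex has type $j$, and the parity condition at the vertices of $Z$ determines its neighbors. In both cases $\phi$ is an isomorphism. Therefore
$$\Phi(U)=\sigma\, j!\,j^{-j}\delta^{e(H_0)}w(e(H_0))\,\gamma^{j/2+d_0}+O(\gamma^j).$$
Since $d_0<j/2$ and $\sigma$ is arbitrary, the claim follows.

If $w$ vanishes at two integers of different parity, then $\alpha=\alpha'=0$. For $j\geq7$ we obtain two such integers from $d_0=2,3$, and for $j=6$ we obtain $15$ and $12$. For $j=5$ we have $w(10)=0$. Taking $U=\pm\gamma\chi(x)\chi(y)$, with a uniform sign $\chi$ and $\gamma\to0$, the $5$-cycles dominate and give $w(5)=0$.

For $j=4$ we have $w(6)=0$, so $\alpha\neq0$ and
$$\Phi(U)=3\alpha p^{-6}\big((p-q)\,t(C_4,U)+2\,t(K_4^-,U)\big),$$
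where $K_4^-$ is $K_4$ minus an edge. Take $N$ equal classes and $U=a([\text{same class}]-1/N)$, with $-p<a<q$, $a\neq0$, and $N$ large. Then $\int U(x,z)U(z,y)\,dz=\frac aNU(x,y)$, whence
$$t(K_4^-,U)/t(C_4,U)=\textstyle\int U^3/\int U^2=a(1-2/N).$$
As $p-q+2a$ takes both signs, so does $\Phi$, a contradiction.
\end{proof}

\begin{prop}\label{prop:finite}
For all $4\leq j\leq M$ there are capped graphons $P$ with $r_n(P)=1$ for all $n\leq M$ and with $\bar c_j(P)$ of either sign.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:dilate} to the vectors $\Delta_a(c_3;c_4,\bar c_4;\dots;c_M,\bar c_M)(P)$, where $P$ is capped and $a>0$. They are closed under addition by~\eqref{eq:join}. The hypothesis holds in degrees at least $4$ by Lemma~\ref{lem:signs}, and in degree $3$ by approximating $p\pm\gamma\chi(x)\chi(y)$. So every vector is attained, including those whose only nonzero entry is $\bar c_j$.
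\end{proof}

\subsection{All cliques.}

We now correct all remaining clique densities while hardly changing $\bar c_j$. Put $\rho=(1+p)/2$. We need a graphon that imitates the constant $p$ very closely up to cliques of size $L$, and then stops. A random graph provides one, by the classical second moment estimate for its clique number~\cite{AS}.

\begin{lemma}\label{lem:random}
For all large $L$ there is a regular graphon $G$ with $\sup G\leq p/\rho+o(1)$ such that $r_n(G)=0$ for $n>L+1$, and each of
$$\max_{n\leq L}|r_n(G)-1|,\qquad r_{L+1}(G),\qquad \|G-p\|_\square$$
is at most $\rho^{L/15}$.\footnote{The cut norm is $\|U\|_\square=\sup_{A,B}|\int_{A\times B}U|$. By the counting lemma~\cite{Lo}, the density of a fixed graph is a Lipschitz function of the graphon in this norm.}
\end{lemma}

\begin{proof}
Let $f(i)=\binom Ni\rho^{\binom i2}$, where $N$ is the least integer for which $f(L)\geq\rho^{-L/4}$. Then $N=\rho^{-L/2+o(L)}$, $f(L)=N^{1/2+o(1)}$, and $f(L+1)=N^{-1/2+o(1)}$. For $n\leq L$, the number of $n$-cliques in the random graph $G(N,\rho)$ has mean $f(n)$ and variance at most $f(n)^2\sum_{i=2}^L\binom Li^2/f(i)$.

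For $i\leq3L/4$ we have $f(i)\geq(N\rho^{i/2}/L)^i\geq N^{(1/4-o(1))i}$. For $3L/4\leq i<L$ we have $f(i)/f(i+1)\geq\rho^{-i}/N\geq L^2$. In both ranges, and for $i=L$, the $i$th term of the sum is at most $N^{-1/2+o(1)}$. By the inequalities of Markov, Chebyshev, and Chernoff, some $N$-vertex graph has a graphon $\Gamma$ with the following properties: $t(K_{L+1},\Gamma)=0$; $t(K_n,\Gamma)=(1+O(N^{-1/5}))\rho^{\binom n2}$ for $n\leq L$; all degrees $d(x)$ are $\rho+O(N^{-1/3})$; and $\|\Gamma-\rho\|_\square=O(N^{-1/3})$.

Let $\epsilon=N^{-1/6}$ and $\bar d=\int d$. Shrink $\Gamma$ to measure $1-\epsilon$, and add an independent set of measure $\epsilon$ that is joined to each old point $x$ with weight
$$\frac{1-\epsilon}{1-2\epsilon}\,\bar d+\frac{1-\epsilon}{\epsilon}\,(\bar d-d(x))=\rho+O(\epsilon).$$
All degrees are now equal to $(1-\epsilon)^2\bar d/(1-2\epsilon)=\rho+O(\epsilon)$. Multiply by the constant that makes them $p$. The three quantities in the statement are then $O(L^2\epsilon)$, which is less than $\rho^{L/15}$.
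\end{proof}

\begin{prop}\label{prop:transfer}
Let $j\geq4$, and let $P$ be capped, with $r_n(P)=1$ for $n\leq4j+4$ and $\bar c_j(P)\neq0$. Then there is a regular graphon $W$ with $r_n(W)=1$ for all $n$, such that $\bar c_j(W)$ has the sign of $\bar c_j(P)$.
\end{prop}

The idea is to join a small copy of $P$ to $G$, and to attach much smaller complete multipartite graphs. A $k$-partite one supplies the missing $k$-cliques for each large $k$. Bipartite and tripartite ones, whose common neighborhoods we can tune, correct the smaller cliques.

\begin{proof}
Fix an integer $R\geq2$ so large that $2\rho^{R/15}<p^{1/3}/A$, where $A=2e^2R^2/q^3$. Let $K\to\infty$, and set
$$L=RK,\qquad\tau=p^{K/12},\qquad\lambda=\tau^{1/(j+1)},\qquad\beta=\tau^4A^{-K},\qquad I=[1-q^3,1].$$
Implied constants may depend on $p,j,P$, and $O^*$ also hides a constant power of $K$. A quantity is \emph{negligible} if it is $O^*(\rho^{L/15})$. By the choice of $R$, it is then $o(2^{-K}\beta)$.

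\medskip\noindent\emph{Step 1: a family of graphons.}
Let $\X$ be the set of all $\xi=(\gamma,\theta,\mu_2,\mu_3,(x_k)_{k>K})$ such that $|\gamma|\leq K\tau^2$, $|\theta|\leq K^2\tau^3$, each $\mu_i$ is a nonnegative measure on $I$ of mass at most $\tau^3$, and $0\leq x_k\leq X_k$. Here
$$X_k=2\beta\binom k{K+1}\quad(K<k\leq L),\qquad X_k=1\quad(k>L).$$
Since $\binom L{K+1}\leq(eR)^{K+1}$, all $X_k$ are at most $1$. With the weak-$*$ and product topologies, $\X$ is compact and convex. All estimates below are uniform in $\xi\in\X$.

Let $Y_0$ be the join of $P$ and the graphon $G$ of Lemma~\ref{lem:random}, with weights $\lambda$ and $1-\lambda$. Give each point an independent uniform sign $\chi$, and put
$$Y(y,y')=Y_0(y,y')\big(1+\gamma+\theta^{1/3}\chi(y)\chi(y')\big).$$
The graphon $W_\xi$ consists of a \emph{core} carrying $Y$ and a set $T$. The set $T$ is a disjoint union of complete multipartite graphs, with no edges between them. Each core point also carries an independent random label $\zeta$, and each $x\in T$ is assigned a function $g_x(\zeta)\geq0$ of mean $1$. The graphs in $T$ are of two kinds.

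\begin{enumerate}[(I)]
\item For $i=2,3$, take one complete $i$-partite graph for each $\sigma\in\{\pm1\}^i$ with product $1$. All parts have measure $h$, where $2^{i-1}i!\,h^ip^{-\binom i2}=\mu_i(I)$. The label includes a uniform vector $(\zeta_1,\dots,\zeta_i)\in\{\pm1\}^i$ with product $-1$. For $x$ in part $a$ of the graph $\sigma$, put $g_x=1+\sigma_a\zeta_a\omega_x$. Here $\omega_x=q$ if $a\geq2$. On the first part, $\omega_x\in[0,q]$ is distributed so that $1-q^{i-1}\omega_x$ has law $\mu_i/\mu_i(I)$.
\item For each $k>K$, take a complete $k$-partite graph with parts of measure $h$, where $k!\,h^kp^{-\binom k2}=x_k$. The label includes a uniform subset of $\{1,\dots,k\}$ of size $\ell_k=\lceil\rho k\rceil$. For $x$ in part $a$, put $g_x=k/\ell_k$ if $a$ is in this subset, and $g_x=0$ otherwise.
\end{enumerate}

Let $m_i$ be the product measure on the ordered $i$-cliques of $T$, multiplied by $p^{-\binom i2}$. The $m_i$-mass of the $k$th graph of kind (II) is
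\begin{equation}\label{eq:mass}
m_{k,i}=\binom ki\frac{i!}{(k!)^{i/k}}\,x_k^{i/k}p^{i(k-i)/2}\leq x_k^{i/k}p^{i(k-i)/3},
\end{equation}
because $i!\leq(k!)^{i/k}$ and $\binom ki\leq k^{\min\{i,k-i\}}\leq p^{-i(k-i)/6}$. In particular, the graphs of kind (II) have total measure $O(\tau^4)$. So $T$ has measure $O(\tau)$, and the core gets the remaining measure $s$.

Let $d(x)$ be the degree of $x$ inside $T$, and let $b_x=(1-d(x)/p)/s=1+O(\tau)$. Join $x\in T$ to a core point with label $\zeta$ with weight $p\,b_xg_x(\zeta)$. Since $p(1+q)<1$ and $p/\rho<1$, all values of $W_\xi$ lie in $[0,1]$.

Every point of $T$ has degree $p$. For each fixed $\zeta$, the average of $g_x(\zeta)$ is $1$ over the graphs of kind (I) with a given $i$, and also over each graph of kind (II). On each of these sets $b_x$ is constant. Hence all core points have the same degree, and \emph{$W_\xi$ is regular as soon as $r_2(W_\xi)=1$}.

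For a clique $Q$ of $T$ put $v(Q)=\mathbb E\prod_{x\in Q}g_x$ and $u(Q)=s\,v(Q)\prod_{x\in Q}b_x$. Sorting the cliques of $W_\xi$ by their intersection with $T$, we get
\begin{equation}\label{eq:master}
r_n(W_\xi)=\sum_{i=0}^n\binom ni\,r_{n-i}(Y)\int u(Q)^{n-i}\,dm_i(Q),
\end{equation}
where $0^0=1$ and the term $i=0$ is $s^nr_n(Y)$. By~\eqref{eq:mass} the sums over $k$ converge uniformly, so $r_n(W_\xi)$ is continuous in $\xi$.

\medskip\noindent\emph{Step 2: the core.}
Call a sequence, indexed by $0\leq n\leq L$, \emph{small} if up to a negligible error it is a polynomial in $n$ of bounded degree with coefficients $O^*(\tau^4)$. Since $\tau$ and $\lambda$ decay exponentially in $K$, each expansion below can be cut off after a bounded number of terms with a negligible error. We have
$$r_n(Y_0)=\sum_i\binom ni\lambda^i(1-\lambda)^{n-i}r_i(P)\,r_{n-i}(G).$$
For $n\leq L$, replacing $r_{n-i}(G)$ by $1$ costs a negligible error and leaves $\sum_i\binom ni\lambda^ia_i$, where $a_i=\sum_t(-1)^{i-t}\binom itr_t(P)=O(2^i)$. Here $a_0=1$ and $a_i=0$ for $1\leq i\leq4j+4$, so $r_n(Y_0)-1$ is small.

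Next, $r_n(Y)$ equals $r_n(Y_0)$ times $\sum_H\theta^{e(H)/3}(1+\gamma)^{\binom n2-e(H)}$, summed over the graphs on $\{1,\dots,n\}$ with all degrees even. Consequently
\begin{equation}\label{eq:core}
r_n(Y)=1+\gamma\binom n2+\theta\binom n3+\text{small}\qquad(n\leq L).
\end{equation}
Since $P$ is capped, the same formulas give $r_n(Y)=o(1)$ for $n>L$, and $r_n(Y)=0$ for $n>2L$.

\medskip\noindent\emph{Step 3: a norm.}
Regard a sequence $w=(w_n)_{0\leq n\leq L}$ as the linear functional $z^n\mapsto w_n$ on polynomials of degree at most $L$. Let $\|w\|$ be its norm with respect to the maximum norm on $I$. The sequence $\binom niv^{n-i}$ is the functional $f\mapsto f^{(i)}(v)/i!$.

V.~Markov's inequality~\cite{BE} implies that $\max|f^{(i)}|\leq(L^{2i}/i!)\max|f|$ on $[-1,1]$ whenever $\deg f\leq L$. Rescaling to $I$, we obtain
\begin{equation}\label{eq:markov}
\Big\|\binom niv^{n-i}\Big\|\leq\frac{(2L^2/q^3)^i}{(i!)^2}\qquad(v\in I).
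\end{equation}
This bound is $O^*(1)$ for bounded $i$, and at most $A^{K+1}$ for $i\leq K+1$. For bounded $i$, the norm remains $O^*(1)$ if we multiply the sequence by a bounded power of $n$, because
$$n\binom niv^{n-i}=i\binom niv^{n-i}+(i+1)v\binom n{i+1}v^{n-i-1}.$$

\medskip\noindent\emph{Step 4: the error terms.}
Put $x_n=0$ for $n\leq K$, and define the linear functions
$$\Lambda_n(\xi)=\gamma\binom n2+\theta\binom n3+\sum_{i=2}^3\binom ni\int v^{n-i}\,d\mu_i(v)+x_n\quad(n\leq L),\qquad\Lambda_n(\xi)=x_n\quad(n>L).$$
Let $E_n(\xi)=r_n(W_\xi)-1-\Lambda_n(\xi)$. We claim that $-1\leq E_n\leq0$ for $n>L$, and that
\begin{equation}\label{eq:error}
E_n=\sum_{i=0}^3\alpha_i\binom ni+w_n+y_n\qquad(n\leq L),
\end{equation}
where $\alpha_2=O(\tau^2)$, $\alpha_3=O(K\tau^3)$, $\|w\|=O^*(\tau^4)$, and
\begin{equation}\label{eq:rough}
\sum_{n\leq K}\binom{K+1}n|y_n|=o(\beta),\qquad|y_n|=o(\beta)\binom n{K+1}\quad(K<n\leq L).
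\end{equation}
Negligible errors satisfy~\eqref{eq:rough}, and we put them into $y$. By~\eqref{eq:markov}, the polynomial part of a small sequence can be put into $w$. We go through the cliques $Q$ in~\eqref{eq:master}, with $i=|Q|$. Let $D\geq3$ be a large constant. In (a)--(c) we assume $n\leq L$.

(a) \emph{The empty clique and the nonmaximal cliques of kind (I).} These have $v(Q)=1$. They give boundedly many terms $\binom ni\,m\,(1+\epsilon)^{n-i}r_{n-i}(Y)$, with $i\leq2$, $m=O(\tau^i)$, and $\epsilon=O(\tau)$. In the expansion of $\binom ni\,m\,(1+\epsilon)^{n-i}$, the term of order $\tau^d$ has degree $d$ in $n$. Now multiply by~\eqref{eq:core}. The product of $\gamma$ with a term of order $\tau$ is a cubic with coefficients $O(K\tau^3)$. All other products of $\gamma$ or $\theta$ with terms of positive order are small. The total is therefore
$$1+\gamma\binom n2+\theta\binom n3+\sum_{i=0}^3\alpha_i\binom ni+\text{small},$$
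with $\alpha_2$ and $\alpha_3$ as claimed.

(b) \emph{The maximal cliques of kind (I).} Here $v(Q)=1-\prod_{x\in Q}\omega_x$, which has distribution $\mu_i$ under $m_i$. They contribute $\binom ni\int v^{n-i}d\mu_i$ times a factor which, up to a negligible error, is $1$ plus a polynomial of bounded degree with coefficients $O^*(\tau)$. As $\mu_i(I)\leq\tau^3$, this is the corresponding term of $\Lambda_n$ plus errors that go into $w$ and $y$.

(c) \emph{Kind (II), with $1\leq i\leq D$.} For all cliques of kind (II) with $i\leq\ell_k$ we have
$$v(Q)=\prod_{t=0}^{i-1}\frac{1-t/\ell_k}{1-t/k}\leq1,$$
while $v(Q)=0$ if $i>\ell_k$. For $i\leq D$ this gives $v(Q)=1-O(1/K)\in I$, and the total mass is $O(\tau^4)$ by~\eqref{eq:mass}. As in (b), the contribution goes into $w$ and $y$.

(d) \emph{Kind (II), with $D<i\leq\ell_k$.} Here $k-i\geq qk/3$, so $m_{k,i}\leq p^{qik/9}$. A nonzero term has $n-i\leq2L$, and thus $\binom ni\leq(k+2L)^i$, $u(Q)^{n-i}\leq2^i$, and $r_{n-i}(Y)\leq2$. So the term is at most $p^{qik/10}$. If $D$ is large enough, the sum over $k$ and $i$ is negligible, uniformly in $n$.

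(e) \emph{Kind (II), with $\ell_k<i<k$.} These contribute only when $n=i$, and then they contribute $m_{k,n}$, where $n>\rho k$. The terms with $k>L$ sum to $O(p^{\rho L/3})$, which is negligible. For $K<k\leq L$, inequality~\eqref{eq:mass} gives
$$m_{k,n}\leq X_k\,\eta^{k-n},\qquad\eta=\beta^{-1/K}p^{\rho K/3}=O(p^{\rho K/3}).$$
If $n>K$, then $X_k\leq2\beta L^{k-n}\binom n{K+1}$. If $n\leq K$, then $\binom{K+1}nX_k\leq2\beta L^{2(k-n)}$. Since $\eta$ is exponentially small in $K$, the sum over $k$ satisfies~\eqref{eq:rough}.

(f) \emph{Kind (II), with $i=k$.} These contribute exactly $x_n$.

This proves~\eqref{eq:error}. For $n>L$, the empty clique contributes $o(1)$, the cliques with $1\leq i\leq D$ contribute $O^*(\tau)$, and (d) and (e) are negligible. Hence $0\leq r_n(W_\xi)-x_n=o(1)$ uniformly in $n>L$, which completes the proof of the claim.

\medskip\noindent\emph{Step 5: the linear problem.}
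We show that for every $\xi\in\X$ there is $\xi'\in\X$ with $\Lambda_n(\xi')=-E_n(\xi)$ for all $n$. For $n>L$ take $x_n'=-E_n$.

Let $\tilde y_n$ be the polynomial in $n$ of degree at most $K$ that agrees with $y_n$ for $0\leq n\leq K$. For $n>K$, Lagrange's formula and~\eqref{eq:rough} give
$$|\tilde y_n|\leq\binom n{K+1}\sum_{t\leq K}\binom{K+1}t\frac{K+1-t}{n-t}\,|y_t|=o(\beta)\binom n{K+1}.$$
Thus $x_n':=\beta\binom n{K+1}+\tilde y_n-y_n$ vanishes for $n\leq K$ and lies in $[0,X_n]$ for $K<n\leq L$.

By Newton's formula, the coefficient of $\binom ni$ in $\tilde y_n$ has absolute value at most $\sum_t\binom it|y_t|=o(\beta)$. So by~\eqref{eq:markov} and the definition of $\beta$, the sequence
$$w_n':=w_n+y_n+x_n'=w_n+\tilde y_n+\beta\binom n{K+1}$$
has norm $O^*(\tau^4)$. By the Hahn--Banach and Riesz theorems, $-w'$ is integration against a signed measure $\nu^+-\nu^-$ on $I$ of total variation $\|w'\|$. Integrate the first of the following Taylor formulas against $\nu^+$, and the second against $\nu^-$:
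\begin{align*}
f(z)&=f(1)-(1-z)f'(1)+\int_z^1(v-z)f''(v)\,dv,\\
-f(z)&=-f(1)+(1-z)f'(1)-\tfrac12(1-z)^2f''(1)+\tfrac12\int_z^1(v-z)^2f'''(v)\,dv.
\end{align*}
Both integral kernels are nonnegative. We obtain
$$-w_n'=\gamma_0+\gamma_1n+\gamma_2\binom n2+\sum_{i=2}^3\binom ni\int v^{n-i}\,d\mu_i'(v)\qquad(n\leq L),$$
where the $\mu_i'$ are nonnegative measures on $I$, and $|\gamma_2|$ and $\mu_i'(I)$ are at most $\|w'\|\leq\tau^3$.

Put $\gamma'=\gamma_2-\alpha_2$ and $\theta'=-\alpha_3$. Then $\xi'\in\X$, and for $n\leq L$ we have
$$\Lambda_n(\xi')+E_n(\xi)=(\alpha_0-\gamma_0)+(\alpha_1-\gamma_1)n.$$
The left side vanishes at $n=0$ and $n=1$, because $r_0=r_1=1$. So it vanishes for all $n\leq L$.

\medskip\noindent\emph{Step 6: a fixed point.}
The Kakutani--Fan--Glicksberg theorem~\cite{Gl} states that a set-valued map from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point, provided that it has a closed graph and nonempty convex values. By Steps 1 and 5, it applies to
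$$\xi\mapsto\{\xi'\in\X:\Lambda_n(\xi')=-E_n(\xi)\text{ for all }n\}.$$
At a fixed point, $W=W_\xi$ has $r_n(W)=1$ for all $n$, and so it is regular.

Finally, $W$ is within cut distance $O^*(\tau)$ of the join of $P$ and the constant $p$, with weights $\lambda$ and $1-\lambda$. By~\eqref{eq:join}, $\bar c_j(W)=\lambda^j\bar c_j(P)+O^*(\lambda^{j+1})$. For large $K$ this has the required sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:not}]
We may assume $m\geq4$. Let $\Sigma$ be the set of vectors $\Delta_a(\bar c_4,\dots,\bar c_m)(W)$, where $a>0$ and $W$ is regular with $r_n(W)=1$ for all $n$. By~\eqref{eq:join}, $\Sigma$ is closed under addition. By Propositions~\ref{prop:finite} and~\ref{prop:transfer}, each coordinate takes both signs on $\Sigma$. So Lemma~\ref{lem:dilate} gives $\Sigma=\mathbb R^{m-3}$.

Choose two such graphons, with weights, whose vectors are nonzero and opposite. Their join $W$ is nonconstant and regular, has $r_n(W)=1$ for all $n$, and has $\bar c_4=\dots=\bar c_m=0$. Regularity and $c_3=0$ give $\bar c_2=\bar c_3=0$. Hence $\bar r_n(W)=1$ for all $n\leq m$.
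\end{proof}

\subsection{Infinitely many independent sets.}

The next lemma blows up a heavy clique of fixed size. The obstacle is that $W$ may vanish on a few pairs and so destroy the large cliques. We overcome it with the pigeonhole-and-exchange argument of Erd\H{o}s and Szemer\'edi~\cite{ES}. We also use the Erd\H{o}s--Szekeres bound: every red--blue coloring of the pairs of $\binom{k+g}g$ points contains a red $K_k$ or a blue $K_g$.

\begin{lemma}\label{lem:blowup}
Let $W$ be a graphon on $[0,1]$, and let $p<p'\leq1$. Suppose that for infinitely many $t$, the inequality $\prod_{a<b}W(x_a,x_b)\geq(p')^{\binom t2}$ holds on a subset of $[0,1]^t$ of positive measure. Then the conclusion of Theorem~\ref{thm:yes} holds for $W$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$, and let $k$ be large. Choose $t\geq1/\eta$ as in the hypothesis, independent of $k$, so large that $g=\lceil(1+\eta)k/t\rceil$ satisfies $\binom{k+g}g\leq e^{\eta k/3}$. Then choose $0<\epsilon\leq\eta/(8t)$, independent of $k$, with $\sum_{i\leq8\epsilon k}\binom{2k}i\leq e^{\eta k/3}$. Note that $tg\leq(1+2\eta)k\leq2k$.

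Take distinct $x_1,\dots,x_t\in(0,1)$ that satisfy the inequality in the hypothesis, and such that each $(x_a,x_b)$ with $a\neq b$ is a Lebesgue point of $W$. Put $w_{ab}=W(x_a,x_b)>0$. Let $A_a$ be disjoint intervals of length $h$ centered at these points. Call a pair in $A_a\times A_b$, where $a\neq b$, \emph{bad} if $W<e^{-\eta}w_{ab}$ on it. Fix $h$ so small that at most an $\epsilon/(2t^2)$ fraction of each $A_a\times A_b$ is bad. Call any pair \emph{light} if $W<p/2$ on it.

Sample $n=\lceil e^{\eta k}\rceil$ independent uniform points from each $A_a$. With probability at least $1/2$ there are at most $\epsilon n^2/2$ bad pairs. Suppose that this happens, and that no $k$ sample points are pairwise light. Discard the points that lie in more than $\epsilon n$ bad pairs. At least $n/2$ points remain in each interval.

We build a set $Z$ in $t$ rounds, adding $g$ points of $A_a$ in round $a$. At the start of a round $|Z|\leq2k$, so at least $n/4$ of the remaining points of $A_a$ have at most $8\epsilon k$ bad partners in $Z$. At least $\frac n4e^{-\eta k/3}\geq\binom{k+g}g$ of them have the same set $B$ of bad partners in $Z$. Among these points there are $g$ that span no light pair. Add them to $Z$, and delete $B$.

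In the end $|Z|\geq tg-8t\epsilon k\geq k$. Moreover, $Z$ has no bad pair, no light pair inside an interval, and at most $g$ points in each interval. So the product of $W$ over the pairs of any $k$-subset of $Z$ is at least
\begin{equation}\label{eq:heavy}
(p/2)^{tg^2/2}\prod_{a<b}(e^{-\eta}w_{ab})^{g^2}\geq\exp\Big(\frac{k^2}2\big(\log p'-O(\eta)\big)\Big),
\end{equation}
where the implied constant depends only on $p$.

Thus, with probability at least $1/2$, the sample contains a $k$-set that is pairwise light or obeys the bound~\eqref{eq:heavy}. There are at most $(tn)^k$ such sets to consider, and each has a joint density bounded by $h^{-k}$. So one of the two properties holds on a subset of $[0,1]^k$ of measure at least $\frac14(h/(tn))^k\geq e^{-2\eta k^2}$. Accordingly,
$$\frac{2}{k^2}\log\bar r_k(W)\geq\log\frac{1-p/2}q-O(\eta)\qquad\text{or}\qquad\frac2{k^2}\log r_k(W)\geq\log\frac{p'}p-O(\eta).$$
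Both bounds are positive when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
The statement is symmetric under replacing $(W,p)$ by $(1-W,q)$. So we may assume that $\{W\geq p_1\}$ has positive measure for some $p_1>p$. Choose $p_0<p$ with $p_0p_1>p^2$, and let $t\geq2$.

By two applications of Jensen's inequality, two random sets of $4^t$ points have $W\geq p_1$ on all pairs between them with positive probability. By Ramsey's theorem, each of the two sets contains $t$ points on whose pairs either always $W\geq p_0$ or always $W<p_0$. So at least one of the following events has positive probability:
\begin{enumerate}[(i)]
\item $t$ random points have $1-W>1-p_0>q$ on all their pairs;
\item the product of $W$ over the pairs of $2t$ random points is at least $p_0^{t(t-1)}p_1^{t^2}\geq(\sqrt{p_0p_1})^{\binom{2t}2}$.
\end{enumerate}
One of the two alternatives holds for infinitely many $t$. In case (i) apply Lemma~\ref{lem:blowup} to $(1-W,q)$, and in case (ii) apply it to $(W,p)$.
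\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{thm:yes} shows that (c) implies (b), and (b) trivially implies (a). By Theorem~\ref{thm:not}, (a) implies (c).
\end{proof}

\begin{remark}
Consider the cliques with sizes in $S_1$ together with the independent sets with sizes in $S_2$. By Theorems~\ref{thm:not} and~\ref{thm:yes} and complementation, this family is not $p$-forcing if one of the two sets is finite, and it is $p$-forcing if $S_1\cap S_2$ is infinite. We do not know a criterion for the remaining case, in which both sets are infinite but share only finitely many elements. It would be interesting to find one.
\end{remark}

\end{document}
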